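\documentclass{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\title{Bi-colored paths in edge-colorings:\\ a polylogarithmic bound and lists of size six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\eopf}{\framebox[2.5mm]{}}
\newenvironment{proofof}[1]{\noindent{\bf Proof (#1).}\ }{\hfill\eopf\par\bigskip}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill\eopf\par\bigskip}

\newcommand\chis{\chi_{\rm s}}
\newcommand\chs{\mathrm{ch}_{\rm s}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\begin{document}
\maketitle

\begin{abstract}
A star edge-coloring is a proper edge-coloring in which every connected
bi-colored subgraph is a path with at most three edges. The upper bound of
Dvo\v{r}\'ak, Mohar and \v{S}\'amal on the number of colors needed is
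$\Delta\cdot2^{O(\sqrt{\log\Delta})}$, where $\Delta$ is the maximum degree.
We show that $\Delta(\log\Delta)^{O(1)}$ colors suffice as soon as paths with
four edges are tolerated. The construction uses random rotations of a
high-dimensional lattice in place of progression-free sets. We also prove that
every subcubic graph of sufficiently large girth has a star edge-coloring from
arbitrary lists of size six, even when a set of mutually distant edges is
precolored.
\end{abstract}

\section{Motivation}

Any two color classes of a proper edge-coloring form a union of paths and even
cycles. How many colors does it take to keep all these components small? For
graphs of maximum degree $\Delta$, cycles can be avoided with $O(\Delta)$
colors (Alon, McDiarmid and Reed \cite{AMR}). At the other extreme, if no
component may have three edges, then $K_{\Delta+1}$ needs a separate color for
every edge.

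Graphs in this paper are finite and simple, and the distance of two edges is
measured in the line graph. Let $\chi'_k(G)$ be the least number of colors in a
proper edge-coloring of $G$ in which every connected bi-colored subgraph is a
path with at most $k$ edges. For $k=3$ these are the \emph{star
edge-colorings}, and $\chi'_3(G)$ is the \emph{star chromatic index}
$\chis'(G)$. Its list version is denoted by $\chs'(G)$.

Dvo\v{r}\'ak, Mohar and \v{S}\'amal \cite{DMS} proved that
\begin{equation}\label{eq:DMS}
  \chis'(G)\le \Delta\cdot 2^{O(\sqrt{\log\Delta})}
\end{equation}
and asked whether $\chis'(K_n)$ is linear in $n$. The second factor in
(\ref{eq:DMS}) comes from dense sets of integers without three-term arithmetic
progressions, in the style of Behrend \cite{Behrend}. We know of no better
published bound on $\chi'_k$ for any fixed $k$. Our first result
(Theorem~\ref{thm:general}) makes this factor polylogarithmic for every $k\ge4$:
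$$
  \chi'_4(G)=O(\Delta\log^{75}\Delta).
$$

For subcubic graphs, the same authors proved $\chis'(G)\le7$ and conjectured
$\chis'(G)\le6$, which would be tight for $K_{3,3}$. They also asked whether
$\chs'(G)$ is at most $7$, or even at most $6$. Kerdjoudj, Kostochka and Raspaud
\cite{KKR} obtained the bound $8$ for lists, and the bound $6$ when the maximum
average degree is below $5/2$. Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak
\cite{LMS} lowered the general bound to $7$; see \cite{LS} for a survey. Our
second result (Theorem~\ref{thm:cubic}) gives $\chs'(G)\le6$ for all subcubic
graphs of large girth. They may be cubic, they may have bridges, and they need
not be $3$-edge-colorable.

Neither theorem settles the original problem behind it. The first one permits
one edge more than a star edge-coloring does, so it does not improve
(\ref{eq:DMS}). The second one needs an enormous girth.

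\section{Upper bound for $\chi'_4(K_n)$}

As in \cite{DMS}, complete graphs are the main case. An \emph{alternating walk}
of length $\ell$ is a walk $v_0v_1\dots v_\ell$ with $v_i\ne v_{i+2}$ for all
$i$, in which $v_iv_{i+1}$ and $v_{i+2}v_{i+3}$ always have the same color. A
proper edge-coloring is counted by $\chi'_4$ exactly when it has no alternating
walk of length five.

\begin{theorem}\label{thm:Kn}
We have $\chi'_4(K_{n,n})=O(n\log^{72}n)$ and\/ $\chi'_4(K_n)=O(n\log^{73}n)$.
\end{theorem}

A path with four edges in $K_{n,n}$ has its middle vertex in one of the two
parts. The following lemma excludes the bi-colored paths whose middle vertex is
in a specified part.

\begin{lemma}\label{lem:kappa}
For every $n\ge2$ there is a map $\kappa$ on $[n]\times[n]$ with
$O(n\log^{36}n)$ values such that
\begin{itemize}
\item[\rm(a)] if $\kappa(x,y)=\kappa(x',y_1)$ and $\kappa(x',y)=\kappa(x,y_2)$,
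then $x=x'$;
\item[\rm(b)] if $\kappa(x,y)=\kappa(x,y')$, then $y=y'$.
\end{itemize}
\end{lemma}

Let us explain the idea. In a Behrend-type coloring the vertices are lattice
points of a $d$-dimensional body and an edge is colored by the sum of its ends.
The sums occupy a body that is larger by a factor exponential in $d$, and this
forces $d$ to be small. We shall add only short vectors, which hardly enlarge
the body, and create the missing vertices by rotations. A rotation that turns
every vector by the same acute angle retains the positivity on which Behrend's
argument rests.

\bigskip

\begin{proofof}{of the lemma}
Let $d$ be a large even integer, and put $\rho=d^3$ and $R=d^4$. Let $V=V(d)$ be
the volume of a ball of radius $R$ in $\R^d$, and define
$$
  X=\{x\in\Z^d: R-\rho\le|x|\le R\},\qquad
  E=\{e\in\Z^d:|e|\le\rho\},\qquad
  Y=[d^{d-2}]\times E.
$$
Placing a unit cube at every lattice point and using $\sqrt d=o(\rho/d)$, we see
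that $|X|=\Theta(V)$ and $|E|=\Theta(V/d^d)$. Hence $|Y|=\Theta(V/d^2)$.

\medskip
\textbf{Rotations and points.}
Let $A$ be the direct sum of $d/2$ plane rotations by the angle
$\arccos(1/d)$. For each $g\in[d^{d-2}]$ let $A_g=U_gAU_g^{-1}$, where the $U_g$
are independent uniformly random orthogonal matrices. Then $A_g$ is orthogonal
and
\begin{equation}\label{eq:angle}
  \ip{v}{A_gv}=|v|^2/d\qquad(v\in\R^d).
\end{equation}
Independently, let $P$ consist of $\lceil d^2V\rceil$ independent uniformly
random points of the ball of radius $R+2\rho$ about the origin. The volume of
this ball is less than $7.4V$. Let $Q$ be the closed axis-parallel cube of side
$1-1/d$ centered at the origin, and put
$$
  N(x,w)=\{g:\ |A_gx-w|\le\rho+d^2\}.
$$
We claim that with positive probability
\begin{itemize}
\item[(P1)] $P$ meets $A_g(x+e+Q)$ for all $x\in X$ and $(g,e)\in Y$, and
\item[(P2)] $|N(x,w)|\le d^2$ for all $x\in X$ and $w\in P$.
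\end{itemize}
Each statement is a conjunction of $\exp(O(d\log d))$ events. A cube in (P1)
lies in our ball and has volume at least $1/4$, so it is missed with probability
at most $\exp(-d^2/30)$.

For (P2), fix $x$ and $w$. By (\ref{eq:angle}) and rotational symmetry, $A_gx$
is uniformly distributed on a $(d-2)$-dimensional sphere of radius
$R'=|x|\sqrt{1-d^{-2}}\ge R(1-2/d)$. A ball of radius $r<R'$ meets this sphere
in a cap of angular radius at most $\arcsin(r/R')$, and such a cap has relative
measure at most $(r/R')^{d-2}$. Thus the expected size of $N(x,w)$ is at most
$$
  d^{d-2}\Bigl(\frac{d^3+d^2}{d^4(1-2/d)}\Bigr)^{d-2}
  =\Bigl(1+\frac3{d-2}\Bigr)^{d-2}<21 .
$$
By independence, $|N(x,w)|\ge d^2$ has probability at most $21^{d^2}/(d^2)!$.
The union bound proves the claim. We fix rotations and points that satisfy (P1)
and (P2).

\medskip
\textbf{The map.}
Let $x\in X$ and $y=(g,e)\in Y$. Choose a point $w\in P\cap A_g(x+e+Q)$. Then
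\begin{equation}\label{eq:near}
  |A_gx-w|\le\rho+\sqrt d,
\end{equation}
so $g\in N(x,w)$. By (P2), the product of the numbers $|g-g'|$ over
$g'\in N(x,w)\setminus\{g\}$ is at most $d^{d^3}$. By Chebyshev's estimate this
is less than the product of the primes up to $d^4$. We can therefore choose a
prime $q\le d^4$ such that
\begin{equation}\label{eq:prime}
  g'\in N(x,w)\ \text{ and }\ g'\equiv g\pmod q\quad\text{imply}\quad g'=g .
\end{equation}
Define
$$
  \kappa(x,y)=\bigl(w,\ \lfloor\ip xw\rfloor,\ q,\ g\bmod q,\
  \lfloor 2d\ip{A_gx}{w}\rfloor\bigr).
$$
The number of values is $O(d^2V\cdot d^8\cdot d^4\cdot d^4\cdot d^9)=O(d^{27}V)$.

\medskip
\textbf{Property (b).}
Let $y=(g,e)$ and $y'=(g',e')$ give the same value with $x$, and let $w$ be its
first entry. Both $g$ and $g'$ lie in $N(x,w)$, so $g=g'$ by (\ref{eq:prime}).
For fixed $g$, the cubes $A_g(k+Q)$ with $k\in\Z^d$ are disjoint. Hence $e=e'$.

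\medskip
\textbf{Property (a).}
Assume the two equalities, and suppose that $\delta=x-x'\ne0$. Write $y=(g,e)$,
and let $w$ and $w'$ be the first entries of $\kappa(x,y)$ and $\kappa(x',y)$.
Then
\begin{equation}\label{eq:diff}
  w-w'=A_g(\delta+\eta),\qquad\text{where }\ \|\eta\|_\infty\le1-1/d .
\end{equation}
The second entries give $|\ip\delta w|<1$ and $|\ip\delta{w'}|<1$. With
(\ref{eq:angle}) and (\ref{eq:diff}) this yields
$$
  |\delta|^2/d-\sqrt d\,|\delta|\le\ip{\delta}{w-w'}<2,
$$
and so $|\delta|\le2d^{3/2}$. Now (\ref{eq:near}) shows that $g\in N(x',w)$. The
pair $(x',y_1)$ has the same point, prime and residue as $(x,y)$. Applying
(\ref{eq:prime}) to $(x',y_1)$, we conclude that $y_1$ also uses the rotation
$A_g$. Symmetrically, so does $y_2$.

Consequently the last entries give $|\ip{A_g\delta}{w}|<1/(2d)$ and
$|\ip{A_g\delta}{w'}|<1/(2d)$. However, $\delta$ is a nonzero integer vector, so
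$$
  \ip{A_g\delta}{w-w'}=\ip{\delta}{\delta+\eta}
  \ge\sum_{j=1}^d|\delta_j|\bigl(|\delta_j|-1+1/d\bigr)\ge1/d,
$$
a contradiction.

Finally, for large $n$ take the least admissible $d$ with $|X|,|Y|\ge n$, and
restrict $\kappa$ to $n$-element subsets of $X$ and $Y$. The formula for the
volume of a ball gives $V(d)=O(d^7V(d-2))$. Hence $V(d)=O(d^9n)$ and
$d=O(\log n)$, and $\kappa$ has $O(n\log^{36}n)$ values.
\end{proofof}

\begin{proofof}{of the theorem}
Take $\kappa$ from Lemma~\ref{lem:kappa} for $m=\lceil\sqrt n\,\rceil$, and label
the vertices within each part of $K_{n,n}$ by distinct elements of $[m]^2$. The
edge between $(x,y)$ in the first part and $(x',y')$ in the second part receives
the color
$$
  \bigl(\kappa(x,y'),\ \kappa(x',y)\bigr).
$$
There are $O(n\log^{72}n)$ colors. By (b), and by (a) with $y_1=y_2=y$, the map
$\kappa$ is injective in each variable. So the coloring is proper.

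Suppose that $v_0\dots v_5$ is an alternating walk, where $v_i$ has the label
$(x_i,y_i)$. The vertices $v_i$ and $v_{i+2}$ lie in the same part, so for
$i=0,1,2$ we have
$$
  \kappa(x_i,y_{i+1})=\kappa(x_{i+2},y_{i+3}),\qquad
  \kappa(x_{i+1},y_i)=\kappa(x_{i+3},y_{i+2}).
$$
In particular $\kappa(x_1,y_2)=\kappa(x_3,y_4)$ and
$\kappa(x_3,y_2)=\kappa(x_1,y_0)$, and (a) gives $x_1=x_3$. Shifting the indices
by one gives $x_2=x_4$. Then
$\kappa(x_2,y_1)=\kappa(x_4,y_3)=\kappa(x_2,y_3)$, and (b) gives $y_1=y_3$. Thus
$v_1=v_3$, a contradiction.

For $K_n$ we use the halving recursion from \cite{DMS}. We may assume that $n$
is a power of two. Halve the vertex set repeatedly. For each set $U$ that gets
halved, color the edges between its halves as above, with a palette reserved for
$U$. Each of the $\log_2n$ levels uses $O(n\log^{72}n)$ colors.

Suppose that an alternating walk of length five uses colors reserved for $U$ and
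$U'$. These sets intersect, so say $U'\subseteq U$. Some edge between the halves
of $U$ is preceded and followed by edges inside $U'$, and so it has both ends in
$U'$. This forces $U'=U$, which the bipartite case excludes.
\end{proofof}

\paragraph{Remark.}
Property (a) is related to the colorings with all $4$-cycles rainbow that were
studied by Burr, Erd\H{o}s, Graham and S\'os \cite{BEGS} and by Gy\'arf\'as and
S\'ark\"ozy \cite{GS}. Indeed, joining $x$ to $\kappa(x,y)$ by an edge of color
$y$ produces such a coloring.

\section{Graphs of given maximum degree}

The reduction to complete graphs in \cite{DMS} works for $\chi'_4$ as well. It
uses the frugal colorings introduced by Hind, Molloy and Reed \cite{HMR}. By a
theorem of Molloy and Reed \cite{MR}, a graph of maximum degree $\Delta\ge2$ has
a proper vertex coloring with $\Delta+1$ colors in which each color occurs at
most $\beta$ times in any neighborhood, where $\beta=O(\log\Delta)$.

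\begin{theorem}\label{thm:general}
Every graph $G$ of maximum degree $\Delta\ge2$ has a proper edge-coloring with
$O(\Delta\log^{75}\Delta)$ colors in which every connected bi-colored subgraph
is a path with at most four edges.
\end{theorem}

\begin{proof}
Let $f:V(G)\to V(K_{\Delta+1})$ be such a vertex coloring, and let $c$ be the
edge-coloring of $K_{\Delta+1}$ from Theorem~\ref{thm:Kn}. Any two classes of
$f$ induce a subgraph of maximum degree at most $\beta$. In each of these
subgraphs, greedily give the edges values $\gamma(uv)\in[2\beta^2]$ so that
edges at distance one or two in that subgraph get different values. Color $uv$
by $(c(f(u)f(v)),\gamma(uv))$.

If two adjacent edges agree in the first entry, they lie in the same subgraph,
so $\gamma$ separates them. Hence the coloring is proper. Consider an
alternating walk of length five. If its two colors differ in the first entry,
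then $f$ maps it to an alternating walk for $c$. If they agree, the walk stays in
one subgraph, where $\gamma$ separates its first and third edges. Both cases are
impossible.
\end{proof}

\section{Subcubic graphs}

\begin{theorem}\label{thm:cubic}
There is an integer $g$ with the following property. Let $G$ be a subcubic graph
of girth at least $g$, and let $E_0$ be a set of edges at pairwise distance at
least $g$. If each edge in $E_0$ has a nonempty list and every other edge has a
list of size six, then $G$ has a star edge-coloring from these lists. In
particular, $\chs'(G)\le6$.
\end{theorem}

We take $D=2^{83}$ and $g=4^D$, with no attempt at economy. As in
\cite{DMS,LMS}, we split the graph into a matching $M$ and a remainder that
consists of long paths, and we make each edge of $M$ differ from all edges
within distance two. With six colors this leaves only two options for an edge of
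the remainder, and a long path cannot in general be star colored from lists of
size two. We shall repair this by additional conditions on the coloring of $M$.

The first lemma collects what we need about paths. In it, $v_0v_1v_2\dots$ is a
path with edges $e_j=v_jv_{j+1}$, and $m_j$ is the third edge at $v_j$. The edges
$e_j$ and $m_j$ have lists $L_j$ and $K_j$ of size six. When each $m_j$ has a
color $a_j$, the \emph{residual list} of $e_j$ is
$$
  R_j=L_j\setminus\{a_{j-1},a_j,a_{j+1},a_{j+2}\}.
$$
We call the vertex $v_j$ \emph{open} unless $R_{j-1}$ and $R_j$ are the same
two-element set.

\begin{lemma}\label{lem:path}
{\rm(a)} Let $R_0,\dots,R_n$ be any lists of size at least two such that $v_j$
is open for all even $j$ with $2\le j\le n$. Then each choice of
$\varphi(e_0)\in R_0$ extends to a proper coloring of $e_0,\dots,e_n$ from these
lists in which $\varphi(e_j)\ne\varphi(e_{j-2})$ for all such $j$.

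{\rm(b)} If $L_{j-1}=L_j$, then $a_{j-2}\ne a_{j+2}$ implies that $v_j$ is open.
Otherwise there are colors $x$ and $y$, depending only on the lists, such that
either one of $a_{j-2}\ne x$ and $a_{j+2}\ne y$ implies that $v_j$ is open.

{\rm(c)} There are an index $i$ with $3\le i\le50$ and a color $f\in L_i$ for
which one of the following holds:
\begin{enumerate}
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item $f\in K_{i-2}$;
\item $f\in K_{i-3}$ and $f\notin L_{i-1}$;
\item $f\notin L_{i-2}\cup L_{i-1}$;
\item the lists $K_{i-3},\dots,K_{i+1}$ are all disjoint from
$L_{i-2}\cup L_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proofof}{of the lemma}
(a) Suppose that $j$ is even and $e_{j-2}$ has color $p$. Choose different
two-element sets $S\subseteq R_{j-1}$ and $S'\subseteq R_j$. Then
$S\setminus\{p\}$ and $S'\setminus\{p\}$ are nonempty and are not the same
singleton, so they provide distinct colors for $e_{j-1}$ and $e_j$. If $n$ is
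odd, the last edge only has to avoid its predecessor.

(b) Assume that $R_{j-1}=R_j$ has two elements. Then $a_{j-2},\dots,a_{j+1}$ are
four distinct members of $L_{j-1}$, and $a_{j-1},\dots,a_{j+2}$ are four distinct
members of $L_j$. If the two lists are equal, this gives $a_{j-2}=a_{j+2}$.
Otherwise fix $x\in L_{j-1}\setminus L_j$ and $y\in L_j\setminus L_{j-1}$. The
color $x$ is not in $R_{j-1}$ and is none of $a_{j-1},a_j,a_{j+1}$, so
$a_{j-2}=x$. Likewise $a_{j+2}=y$.

(c) Suppose that alternatives 1--3 never occur, and let $U_j=L_j\cup L_{j+1}$.
As alternative 3 fails, $U_1\supseteq U_2\supseteq\dots\supseteq U_{49}$. For
$1\le j\le47$, the failure of alternative 1 gives $K_j\cap L_{j+2}=\emptyset$,
and then the failure of alternative 2 gives $K_j\cap L_{j+3}=\emptyset$. Thus
$K_j\cap U_{j+2}=\emptyset$. The eight sets $U_2,U_7,\dots,U_{37}$ have sizes
between $6$ and $12$, so $U_t=U_{t+1}=\dots=U_{t+5}$ for some $t$ with
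$2\le t\le32$. Alternative 4 now holds for $i=t+2$ and any $f\in L_i$.
\end{proofof}

The second lemma supplies the matching.

\begin{lemma}\label{lem:matching}
Let $G$ be a cubic graph of girth at least $g$, and let $W_0$ be a set of
vertices at pairwise distance at least $g-1$. Then there are a matching $M$ and a
set $W\supseteq W_0$ of vertices at pairwise distance at least $D$, such that $W$
contains every vertex not covered by $M$ and meets every component of $G-M$.
\end{lemma}

\begin{proofof}{of the lemma}
By the Gallai--Edmonds theorem (see \cite{LP}), there is a set
$A\subseteq V(G)$ such that each even component of $G-A$ has a perfect matching,
each odd component is factor-critical, and $A$ can be matched to distinct odd
components. As $G$ is cubic, an odd component sends either one edge or at least
three edges to $A$. By Hall's theorem, the components of the latter kind can be
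matched to distinct vertices of $A$. By the Mendelsohn--Dulmage theorem
\cite{LP}, a single matching covers both $A$ and all these components. So there
is a matching $M$ that misses just one vertex in each of some components
attached by a single edge, and we may choose these vertices freely.

Let $b$ be the vertex of such a component at which it is attached. The component
contains a path of length $12D$ starting at $b$, and by the girth assumption this
is a shortest path in $G$. Its vertices at distances $2D$ and $12D$ from $b$
cannot both be within distance $4D$ of $W_0$. Leave uncovered one that is not.
The set $W_1$ consisting of $W_0$ and the uncovered vertices then has pairwise
distances at least $4D$.

A component of $G-M$ that avoids $W_1$ is a cycle of length at least $g$. Each of
its subpaths of length $2D$ has a vertex at distance at least $D$ from $W_1$,
since otherwise this shortest path would lie in a single ball of radius $D-1$.
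Hence the cycle has at least $\lfloor g/(2D+1)\rfloor\ge6\cdot2^D$ such vertices.
Haxell \cite{Haxell} proved that in a graph of maximum degree at most $k$,
disjoint vertex sets of size at least $2k$ have an independent transversal. Apply
this to the graph that joins vertices at distance less than $D$ in $G$, with
$k=3\cdot2^D$, and add the transversal to $W_1$.
\end{proofof}

\begin{proofof}{of the theorem}
\textbf{We may assume that $G$ is cubic.}
Let $k=\sum_v(3-\deg v)$, and take a $k$-regular graph $K$ of girth at least $g$.
Replace its vertices by copies of $G$, and attach its edges so that all degrees
become three. A walk without repeated edges that leaves a copy and returns to it
projects to a closed trail in $K$, so it has length at least $g$. Keep $E_0$ and
the given lists in one copy, and give all other edges arbitrary lists of size
six.

Let $W_0$ contain one end of each edge of $E_0$, and take $M$ and $W$ from
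Lemma~\ref{lem:matching}. Put $F=G-M$, and call the vertices of $W$
\emph{centers}. The centers cut $F$ into \emph{threads}, that is, paths of length
at least $D$ whose ends are (possibly equal) centers. Every inner vertex of a
thread is covered by $M$. It is enough to find a coloring from the lists such
that
\begin{equation}\label{eq:goal}
\parbox{0.8\textwidth}{$F$ is star edge-colored, and each edge of $M$ differs in
color from all other edges within distance two.}
\end{equation}
Indeed, in a bi-colored path or cycle with four edges, each edge has an edge of
the same color at distance two. So such a subgraph would have to lie in $F$.

\medskip
\textbf{Terminal edges and conditions on $M$.}
Consider one end of a thread, at a center $w$. Number its vertices towards $w$ so
that $w=v_{61}$, and apply Lemma~\ref{lem:path}(c). We call the resulting edge
$e_i$ \emph{terminal}; it will get the color $f$. The \emph{anchor} of $w$ is the
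union of the paths $e_i,\dots,e_{60}$ over the two or three thread ends at $w$.

The edges of a thread that lie strictly between its two terminal edges are its
\emph{middle edges}. Choose one of them, about halfway along the thread, as the
\emph{source}. Moving away from the source in either direction, group the other
middle edges into consecutive pairs, with possibly one edge left over at each
end. Mark the common vertex of each pair. No two marked vertices are adjacent in
$F$. We impose two kinds of conditions on the colors of $M$.
\begin{itemize}
\item[(A)] Two edges of $M$ joined by an edge of $F$ get different colors.
\item[(B)] Every marked vertex is open.
\end{itemize}
At a marked vertex $v_j$ we enforce (B) by Lemma~\ref{lem:path}(b), so that this
condition \emph{involves} only the edges $m_{j-2}$ and $m_{j+2}$. Thus an edge of
$M$ is involved in at most four conditions at each of its ends.

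\medskip
\textbf{Precoloring near the centers.}
Fix a center $w$. We color its anchor, together with the edge of $M$ at $w$ if
there is one, so that any two of these edges within distance two differ. Start
with the terminal edges and with the edge of $E_0$ at $w$, if any; these are far
apart. If $w$ is uncovered, color its three edges next. Each remaining edge has
at most five of the edges in question within distance two, so we can finish
greedily.

Next, on each thread end color $m_{60},m_{59},\dots,m_{i-1}$ in this order. Each
of them avoids the anchor edges and the colored edges of $M$ within distance two,
of which there are at most five in total. In alternative 1 of
Lemma~\ref{lem:path}(c) also give $m_{i-2}$ the color $f$, and in alternative 2
give $m_{i-3}$ the color $f$. In the latter case, if $v_{i-1}$ is marked, we
choose the color of $m_{i+1}$ so that (B) holds there. This excludes one more
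color, which is affordable because only three anchor edges are within distance
two of $m_{i+1}$.

All precolored edges have an end within distance $61$ of their center. Since the
girth is large and the centers are far apart, the only conditions between two
precolored edges are those just considered, and they hold. Moreover, however the
rest of $M$ is colored, each of the four alternatives guarantees that
\begin{equation}\label{eq:fresh}
  f\notin R_j\quad\text{or}\quad|R_j|=6\qquad(j=i-2,\ i-1).
\end{equation}

\medskip
\textbf{It suffices to color the rest of $M$ subject to (A) and (B).}
Suppose that this has been done. At each terminal edge $e_i$, delete $f$ from
$R_{i-2}$ and $R_{i-1}$. By (\ref{eq:fresh}), all residual lists of middle edges
keep at least two colors, and all marked vertices remain open. Color the source
of each thread from its residual list, and extend in both directions by
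Lemma~\ref{lem:path}(a).

The coloring of $F$ is proper. Among any four consecutive middle edges, two are
at distance two and have different colors. The same holds for four consecutive
edges of $F$ that include an anchor edge: they include either three consecutive
anchor edges, or a terminal edge $e_i$ together with $e_{i-2}$. So $F$ is star
edge-colored. The second part of (\ref{eq:goal}) follows from (A), from the
precoloring, and from the definition of the residual lists.

\medskip
\textbf{A list coloring problem.}
Fix a direction along each thread. The \emph{head} of a condition (B) is the
vertex two steps after its marked vertex in this direction.

Let $H$ be the graph whose vertices are the uncolored edges of $M$. Two of them
are adjacent if they are involved in a condition (A), or in a condition (B) with
$L_{j-1}=L_j$. Each remaining condition is enforced by deleting at most one color
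from one list. If it involves a precolored edge, we delete from the list of the
other edge. Otherwise it is a condition (B) with $L_{j-1}\ne L_j$, and we delete
from the list of the edge at its head. Let $u(m)$ count the conditions enforced
on the list of $m$. We need a proper coloring of $H$ from the reduced lists,
whose sizes are at least $6-u(m)$.

The graph $H$ has maximum degree at most $8$. It is also triangle-free. Indeed,
by the girth assumption the three edges of a triangle would be attached to one
short subpath of $F$, at pairwise distances in $\{1,4\}$, which is impossible.

Suppose that $H$ is not colorable, and let $S$ be a minimal vertex set for which
$H[S]$ is not colorable. Then $H[S]$ is connected. Writing $d_S$ for its degrees,
we have
\begin{equation}\label{eq:six}
  d_S(m)+u(m)\ge6\qquad(m\in S).
\end{equation}
Call an edge of $M$ \emph{special} if it has an end within distance $70$ of a
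center, and let $s$ be the number of special edges in $S$. Each center accounts
for fewer than $2^{72}$ special edges. An edge that is not special shares no
condition with a precolored edge, so it has $u(m)\le2$.

\medskip
\textbf{At most $8s$ members of $S$ have strict inequality in (\ref{eq:six}).}
We estimate $\sum_{m\in S}(d_S(m)+u(m))$. Conditions that involve a precolored
edge contribute at most $8s$. The $2|S|$ ends of the edges in $S$ induce a union
of subpaths of threads. Take one of these subpaths, with $t$ vertices. The
conditions (A) along it contribute $2(t-1)$. Heads are pairwise non-adjacent in
$F$, so it contains at most $(t+1)/2$ of them, and each of their conditions
contributes at most $2$. This makes less than $3t$ in all. A condition (B)
between uncolored edges contributes nothing if its head is not an end of an edge
in $S$. The sum is therefore at most $6|S|+8s$, as required.

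\medskip
\textbf{We have $|S|\le57s$.}
Let $T$ be the set of non-special members of $S$ with equality in (\ref{eq:six}),
so that $|S\setminus T|\le9s$. Take a component of $H[T]$, and color the rest of
$H[S]$ by minimality. Each vertex of the component retains at least as many
colors as it has neighbors in the component, and yet the coloring does not
extend. By the degree-choosability theorem of Borodin \cite{Borodin} and
Erd\H{o}s, Rubin and Taylor \cite{ERT}, every block of the component is a
complete graph or an odd cycle.

As $H$ is triangle-free, $H[T]$ therefore has at most $\frac54|T|$ edges. But
$d_S(m)=6-u(m)\ge4$ for $m\in T$. So at least $\frac32|T|$ edges of $H$ join $T$
to $S\setminus T$. Hence $\frac32|T|\le8\cdot9s$, and $|S|\le48s+9s=57s$.

\medskip
\textbf{The set $S$ stays near a single center.}
Suppose that the special edges of $S$ belong to exactly $r$ centers. Then $r\ge1$
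and $|S|\le57\cdot2^{72}r$. Along an edge of $H$, the distance in $G$ from a
fixed center changes by at most $5$. If $r\ge2$, then the connectivity of $H[S]$
gives each of these centers at least $D/10-20$ members of $S$ at distance less
than $D/2-1$ from it. These sets are disjoint, and $D/10-20>57\cdot2^{72}$, a
contradiction. Thus $r=1$, and all of $S$ lies within distance $70+5|S|<D/4$ of
one center $w$.

\medskip
The ball of radius $D/2$ about $w$ induces a tree in $G$. Let $m\in S$ be
farthest from $w$, and let $v$ be its end farther from $w$. Any edge that shares
a condition with $m$ at $v$ lies beyond $m$ in this tree. So it is not in $S$. It
is not precolored either, since the precolored edges of $w$ are reached from $w$
by short paths in $F$, and all other centers are far away. Hence the end $v$
contributes at most $1$ to $d_S(m)+u(m)$, namely when $v$ is a head. The other
end of $m$ contributes at most $4$. This contradicts (\ref{eq:six}) and finishes
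the proof.
\end{proofof}

\section{Open problems}

Lemma~\ref{lem:kappa} treats its two variables differently, and in the proof of
Theorem~\ref{thm:Kn} the fifth edge of the walk is what makes up for this. A map
with $n(\log n)^{O(1)}$ values that has property (a) in both variables would
answer the following question affirmatively.

\begin{question}
Is $\chis'(K_n)\le n(\log n)^{O(1)}$?
\end{question}

The exponent $75$ can certainly be lowered. However, our colors record inner
products with a precision that grows with the dimension, so a linear bound seems
to need a further idea.

\begin{question}
Is there a fixed $k$ such that $\chi'_k(G)=O(\Delta)$ for all graphs $G$ of
maximum degree $\Delta$?
\end{question}

In the proof of Theorem~\ref{thm:cubic}, an edge of the matching is involved in
six conditions on average, exactly the size of its list. Large girth serves to
make the anchors so sparse that the small surplus provided by degree-choosability
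pays for them. The question of \cite{DMS}, whether $\chs'(G)\le6$ for every
subcubic graph, remains open. Here is an intermediate step.

\begin{question}
Does $\chs'(G)\le6$ hold for every subcubic graph of girth at least six?
\end{question}

\end{document}
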